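# The group law on maximal linear spaces in a pencil of quadrics, via residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang showed that, over any field of characteristic other than 2, the Fano scheme $F$ of maximal linear spaces on a smooth intersection of two quadrics in $\mathbb P^{2n+1}$ is one of the four components of a commutative algebraic group $\mathrm{Pic}^0(C)\sqcup F\sqcup \mathrm{Pic}^1(C)\sqcup F'$. We give a short proof of this theorem, including its uniqueness statement. The linear spaces are obtained by evaluating Riemann–Roch spaces at the Weierstrass points of $C$. One residue computation on $\mathbb P^1$ then identifies residual intersection with adding a point to a divisor.

**Contents.** 1. Introduction. 2. Generic pencil. References.

## 1 Introduction

Fix a field $k$ with $\operatorname{char}k\ne2$ and an integer $n\ge1$. Let $q_1,q_2$ be quadratic forms on a $k$-vector space $U$ of dimension $2n+2$, with Gram matrices $A_1,A_2$. We assume that the pencil they span is **generic**, meaning that the binary form
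$$f(x,z)=(-1)^{n+1}\det(xA_1-zA_2)$$
is nonzero and has $2n+2$ distinct zeros. Then $y^2=f(x,z)$ defines a smooth curve $C$ of genus $n$. Write $c\mapsto\bar c$ for its hyperelliptic involution and $D_0$ for its hyperelliptic class, and put
$$H=\mathrm{Pic}(C)/\mathbb ZD_0=\mathrm{Pic}^0(C)\sqcup\mathrm{Pic}^1(C).$$

Let $B\subset U$ be the cone $q_1=q_2=0$, and let $F\subset\mathrm{Gr}(n,U)$ be the Fano scheme of $n$-dimensional subspaces contained in $B$. A point $c\in C$ specifies a quadric of the pencil and one of its rulings. Each $X\in F$ lies in exactly one $(n+1)$-dimensional space $Y$ of that ruling, and $Y\cap B=X\cup\tau(c)X$ for a unique $\tau(c)X\in F$ (Lemma 2.1). Let $F'$ be a second copy of $F$, whose points are written $-X$.

Over an algebraically closed field, the isomorphism between $F$ and the Jacobian of $C$ goes back to Gauthier [Ga], Reid [Re], Desale and Ramanan [DR], and Donagi [Do]. The following refinement over $k$ is the main theorem of [Wa]. It is Theorem 1.1 there, and we state it in the complete form given in §2.2 of that paper.

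**Theorem 1.1 (Wang).** *The variety*
$$G=\mathrm{Pic}^0(C)\sqcup F\sqcup\mathrm{Pic}^1(C)\sqcup F'$$
*carries exactly one structure of commutative algebraic group over $k$ with the following properties.*

1. *The identity component is $\mathrm{Pic}^0(C)$, and the component group is $\mathbb Z/4$.*
2. *Inversion maps $F$ isomorphically onto $F'$, by $X\mapsto-X$.*
3. *On $H$ the group law is the usual one.*
4. *Translation by $H$ is simply transitive on $F\sqcup F'$ and satisfies*
$$X+(c)=-\tau(c)X,\qquad -X+(c)=\tau(\bar c)X\qquad(X\in F,\ c\in C).$$
*For $\xi,\xi'\in F\sqcup F'$, the sum $\xi+\xi'$ is the element of $H$ that carries $-\xi$ to $\xi'$.*

Wang takes the formulas in (4) as the definition of an action. He must then show that the moves commute, that principal divisors act trivially, that no other classes do, and that the resulting law is associative. This uses several results of Donagi, a rigidity argument, and a count of linear spaces for pencils in an odd number of variables. Other treatments of the isomorphism over algebraically closed fields use Clifford algebras [ES] or derived categories [LZ]. For $n=2$, Benoist and Wittenberg [BW] obtain the torsor structure over $k$ from codimension two cycles.

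We start from line bundles instead. We write down a map $H\to F$, and Lemma 2.4 shows that it turns addition of a point into $\tau$. Linear equivalence is built into the map, and the group axioms are inherited from $H$, so those four verifications disappear.

Several ingredients have earlier sources, and we prove each in the form we need. Restricting sections to the Weierstrass points is the idea of Desale and Ramanan [DR]; see also Ramanan's appendix to [IP] for rank two bundles over nonclosed fields. The smoothness of $F$ (Lemma 2.2) and the rational map $\psi$ in Proposition 2.6 are due to Reid [Re]. Lemma 2.3 is a form of the existence half of [Do, Lemma 2.6]. The contribution of this note is to compute $\tau$ by Lemma 2.4 and to derive the whole theorem from that computation. We do not treat the singular pencils of [Wa, §3].

We use Riemann–Roch, the residue theorem, Poincaré bundles, cohomology and base change, and Galois descent of morphisms. The only other result we quote is Weil's extension theorem: *a rational map from a smooth variety to an abelian variety is a morphism* [Mi, Theorem 3.1].

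## 2 Generic pencil

Points and subspaces are taken over an algebraic closure $\bar k$, and $k^s\subset\bar k$ is the separable closure. All dimensions of subspaces are linear dimensions.

### The curve $C$ and the rulings

For $t=[x:z]\in\mathbb P^1$ put $Q_t=xq_1-zq_2$, and let $b_t$ be its bilinear form. Suppose $Q_t$ vanishes on a subspace $Y$ of dimension $n+1$. Choose a basis of $U$ whose first $n+1$ vectors span $Y$ and which has determinant one relative to the original basis. In it, the Gram matrix of $Q_t$ has the shape
$$\begin{pmatrix}0&P\\P^{\top}&*\end{pmatrix}.$$
The number $y=\det P$ does not depend on this choice, and $y^2=f(x,z)$. Thus $(t,Y)$ determines a point $\rho(t,Y)\in C$ above $t$, and $\rho$ is a morphism defined over $k$. Moving $Y$ by an isometry of $Q_t$ multiplies $y$ by the determinant of the isometry. So the two points of $C$ above a smooth quadric label its two rulings.

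We now choose coordinates over $k^s$. Change the basis of the pencil so that $q_1$ is nondegenerate. The self-adjoint operator $T=A_1^{-1}A_2$ has distinct eigenvalues $a_1,\dots,a_{2n+2}\in k^s$, and its eigenvectors $e_i$ form an orthogonal basis. Put $g(x)=\prod_i(x-a_i)$. After scaling the $e_i$ and $y$, the curve is $y^2=g(x)$ and
$$Q_t(u)=\sum_i\frac{(t-a_i)\,u_i^2}{g'(a_i)}\quad(t\neq\infty),\qquad Q_\infty(u)=\sum_i\frac{u_i^2}{g'(a_i)}.\tag{2.1}$$
In particular no $e_i$ lies in $B$. Let $w_i\in C$ be the point above $a_i$, and let $W=\{w_1,\dots,w_{2n+2}\}$.

### The maps $\tau(c)$

**Lemma 2.1.** *Let $X\in F$, and let $c\in C$ lie above $t$. Exactly one $Y\supset X$ satisfies $\rho(t,Y)=c$, and $Y\cap B=X\cup\tau(c)X$ for a unique $\tau(c)X\in F$. The map $\tau(w_i)$ changes the sign of the $i$-th coordinate.*

**Proof:** Suppose $Q_t$ is smooth. Then $X^\perp/X$ is a hyperbolic plane for $Q_t$. Its two isotropic lines are exchanged by a reflection, so they give one $Y$ in each ruling. If $Y$ were contained in $B$, we would have $TY\subset Y^\perp=Y$ with respect to $q_1$, and $Y$ would contain some $e_i$. Hence $Y\cap B$ is cut out in $Y$ by one nonzero quadratic form. This form vanishes on the hyperplane $X$, so its zero set is the union of $X$ and a second hyperplane, possibly equal to $X$.

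Suppose $t=a_i$. A maximal isotropic space contains the kernel $\langle e_i\rangle$ of $Q_t$, so $Y=X\oplus\langle e_i\rangle$. For $u\in X$ we have $Q_\infty(u+\mu e_i)=\mu(2u_i+\mu)/g'(a_i)$, which vanishes exactly for $\mu=0$ and $\mu=-2u_i$. ∎

**Lemma 2.2.** *The scheme $F$ is smooth.*

**Proof:** Represent $X\in F$ by a $(2n+2)\times n$ matrix $M$ whose columns are a basis of $X$ in the coordinates (2.1). The equations of $F$ are $M^\top A_1M=M^\top A_2M=0$. A linear relation among their differentials is a pair of symmetric $n\times n$ matrices $R_1,R_2$ with $MR_1+TMR_2=0$.

Multiplying on the right by $M^\top$ shows that $S=MR_2M^\top$ and $TS$ are both symmetric. Since $T$ is diagonal with distinct entries, $S$ is diagonal. The columns of $S$ lie in $X$, which contains no $e_i$, so $S=0$. As $M$ has rank $n$, we get $R_2=0$ and then $R_1=0$. The Jacobian criterion applies. ∎

**Lemma 2.3.** *Any $X\in F$ can be carried to any $X'\in F$ by a sequence of maps $\tau(c)$.*

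**Proof:** Suppose $X\neq X'$ and put $Z=X\cap X'$. Each $b_t$ induces a pairing between $X/Z$ and $X'/Z$. Its determinant is homogeneous of positive degree in $(x,z)$, so it vanishes at some $t$. For that $t$, choose $v\in X'\setminus Z$ with $b_t(X,v)=0$.

Then $Y=X\oplus\langle v\rangle$ is isotropic for $Q_t$. Put $c=\rho(t,Y)$. The subspace $Z\oplus\langle v\rangle$ of $X'$ lies in $Y\cap B$ but not in $X$, so it lies in $\tau(c)X$. Hence $\dim(\tau(c)X\cap X')>\dim Z$, and we conclude by induction. ∎

### Evaluation at the Weierstrass points

For a divisor $E$ on $C$ disjoint from $W$, let $L(E)=\{s:\operatorname{div}s+E\ge0\}$ be its Riemann–Roch space. Let $V(E)\subset U$ be the image of $L(E)$ under
$$s\longmapsto s|_W=\bigl(s(w_1),\dots,s(w_{2n+2})\bigr).$$
Suppose $\deg E$ is $2n-1$ or $2n$. Then this map is injective, because $\deg E<2n+2$. Moreover $H^1(\mathcal O(E))=0$, so $V(E)$ has dimension $n$ or $n+1$ respectively.

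**Lemma 2.4.** *Let $E$ be a divisor disjoint from $W$ whose image under $x:C\to\mathbb P^1$ is $x_*E=(2n-1)(\infty)$, and let $c\in C\setminus W$. Then $V(E+c)$ is isotropic for $Q_{x(c)}$, and*
$$V(E+c)\cap B=V(E)\cup V(E+c-\bar c).$$
*In particular $V(E)\in F$.*

**Proof:** On $\mathbb P^1$ consider the forms $\omega_t=(t-x)\,dx/g(x)$ for $t\ne\infty$, and $\omega_\infty=dx/g(x)$. For every $t\in\mathbb P^1$,
$$\operatorname{div}\omega_t=(2n-1)(\infty)+(t)-\sum_i(a_i).$$
Let $0\neq s\in L(E+c)$, and write $\operatorname{div}s=Z-E-c$ with $Z\ge0$. The norm $s\bar s$ is a function on $\mathbb P^1$ with divisor $x_*\operatorname{div}s$ and with value $s(w_i)^2$ at $a_i$. Therefore
$$\operatorname{div}(s\bar s\,\omega_t)=x_*Z+(t)-(x(c))-\sum_i(a_i).$$
By (2.1) and the residue theorem,
$$Q_t(s|_W)=\sum_i\operatorname{Res}_{a_i}(s\bar s\,\omega_t)=-\operatorname{Res}_{x(c)}(s\bar s\,\omega_t).$$
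The pole at $x(c)$ is at most simple, so this residue vanishes exactly when the pole is cancelled. That happens when $t=x(c)$, when $Z$ contains $c$, or when $Z$ contains $\bar c$. The last two conditions say that $s\in L(E)$ and that $s\in L(E+c-\bar c)$, respectively. ∎

Let $p,\bar p\in C(k^s)$ be the points above $\infty$. For any divisor $D$, put
$$E_D=np+(n-1)\bar p+D-\bar D.$$
This divisor satisfies the hypotheses of Lemma 2.4, and $E_D+c-\bar c=E_{D+c}$.

**Lemma 2.5.** *The names $p,\bar p$ can be assigned so that, for all $D$ disjoint from $W$ and all $c\notin W$,*
$$\rho\bigl(x(c),V(E_D+c)\bigr)=\begin{cases}c&\text{if }\deg D\text{ is even},\\ \bar c&\text{if }\deg D\text{ is odd}.\end{cases}$$

**Proof:** For fixed $D$ the left side is a morphism $C\setminus W\to C$ over $\mathbb P^1$, so it is either $c\mapsto c$ or $c\mapsto\bar c$. For a point $d\notin W$ we have $E_{D+d}+\bar d=E_D+d$. Hence adding a point to $D$ switches the two cases. Exchanging the names $p,\bar p$ replaces $E_0$ by $E_{\bar p}$, so we can arrange that the first case occurs for $D=0$. ∎

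We fix this choice of $p$ from now on.

### A morphism $\phi:H\to F$

Let $\iota$ denote the hyperelliptic involution. For a line bundle $N$ on $C$, the bundle
$$N'=N\otimes\iota^*N^{-1}\otimes\mathcal O(E_0)$$
has degree $2n-1$. Its fibre at each $w_i$ is canonically trivial, because $\iota$ fixes $w_i$. Restriction to $W$ therefore embeds $H^0(N')$ in $U$ as a subspace $X_N$ of dimension $n$. Since $H^1(N')=0$, the same construction applied to a Poincaré bundle gives a morphism $\mathrm{Pic}(C)\to\mathrm{Gr}(n,U)$ defined over $k^s$.

Take $N=\mathcal O(D)$, so that $N'=\mathcal O(E_D)$, and let $m_i$ be the multiplicity of $w_i$ in $D$. Near $w_i$ the bundle $N$ is generated by $y^{-m_i}$, and $\iota^*y=-y$. Hence
$$X_{\mathcal O(D)}=\bigl\{\bigl((-1)^{m_i}s(w_i)\bigr)_i\ :\ s\in L(E_D)\bigr\}.\tag{2.2}$$
Adding $c+\bar c$ to $D$ does not change this space. So it depends only on the class $h\in H$ of $D$, and we call it $X_h$. Every class has a representative $D$ disjoint from $W$, and then $X_h=V(E_D)$ lies in $F$ by Lemma 2.4. As $H$ is reduced, we obtain a morphism over $k^s$,
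$$\phi:H\to F,\qquad h\mapsto X_h.$$

**Proposition 2.6.** *Let $h\in H$ and $c\in C$.*

(a) *$X_{h+(c)}$ equals $\tau(c)X_h$ if $h\in\mathrm{Pic}^0(C)$, and equals $\tau(\bar c)X_h$ if $h\in\mathrm{Pic}^1(C)$.*

(b) *$X_{-h-(p)}=X_h$.*

(c) *$\phi$ maps each of the two components of $H$ isomorphically onto $F$.*

**Proof:** Represent $h$ by a divisor $D$ disjoint from $W$.

(a) For $c\notin W$, combine Lemmas 2.4 and 2.5. For $c=w_i$, both sides are obtained from $X_h$ by changing the sign of the $i$-th coordinate, by (2.2) and Lemma 2.1.

(b) The class $-h-(p)$ is represented by $\bar D+\bar p$, and $E_{\bar D+\bar p}=\overline{E_D}$. Conjugate functions have the same values on $W$, so $V(\overline{E_D})=V(E_D)$.

(c) By (b) it suffices to treat one component. We take the one onto which $\mathrm{Pic}^n(C)$ maps isomorphically, and identify the two. By (a) the image of $\phi$ is stable under every $\tau(c)$, so by Lemma 2.3 it is all of $F$. By (b) both components have the same image. Thus $\phi:\mathrm{Pic}^n(C)\to F$ is surjective, and $F$ is irreducible.

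Next we construct a left inverse. The base point is $X_0=V(E_0)$, where $L(E_0)$ consists of the polynomials in $x$ of degree less than $n$. Let $F^\circ\subset F$ be the open set of those $X$ for which the polynomial $\det(b_t|_{X_0\times X})$ in $t$ has degree $n$ and distinct roots $t_1,\dots,t_n$.

For $X\in F^\circ$ the pairing $b_\infty$ is perfect on $X_0\times X$, so $X\cap X_0=0$. The vectors of $X$ that are $b_{t_j}$-orthogonal to $X_0$ form a line $\ell_j$, and $X_0\oplus\ell_j$ is isotropic for $Q_{t_j}$. Set
$$\psi(X)=\Bigl[\sum_{j=1}^n\rho(t_j,X_0\oplus\ell_j)\Bigr]\in\mathrm{Pic}^n(C).$$
The $t_j$ and $\ell_j$ vary algebraically on the étale cover of $F^\circ$ that orders the roots, and the sum is symmetric. So $\psi$ is a morphism on $F^\circ$.

Now let $D=c_1+\dots+c_n$, where the $t_j=x(c_j)$ are distinct and differ from $\infty$ and from all $a_i$. We claim that $V(E_D)\in F^\circ$ and $\psi(V(E_D))=[D]$.

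The divisor $E_0-\bar D+c_j$ has degree $n$, so we can choose
$$0\neq s_j\in L(E_0-\bar D+c_j)\subset L(E_D)\cap L(E_0+c_j).$$
A nonzero polynomial of degree less than $n$ cannot vanish at all of $\bar c_1,\dots,\bar c_n$, so $s_j\notin L(E_0)$. Thus $s_j$ has a pole at $c_j$ and at no other $c_l$. It follows that the vectors $v_j=s_j|_W$ form a basis of $V(E_D)$, and that
$$X_0\oplus\langle v_j\rangle=V(E_0+c_j).$$
This space is isotropic for $Q_{t_j}$ by Lemma 2.4, so
$$b_t(u,v_j)=(t-t_j)\,b_\infty(u,v_j)\qquad(u\in X_0).\tag{2.3}$$

Write $u=r|_W$ with $r\in L(E_0)$. We have $2b_\infty(u,v_j)=Q_\infty(u+v_j)$. By Lemma 2.4 this vanishes exactly when $r+s_j\in L(E_0+c_j-\bar c_j)$, that is, when $r(t_j)=0$. So the functionals $b_\infty(\cdot,v_j)$ on $X_0$ are nonzero multiples of evaluation at the distinct points $t_j$, and they are linearly independent.

By (2.3), the determinant of $b_t$ on $X_0\times V(E_D)$ is therefore a nonzero multiple of $\prod_j(t-t_j)$, and $\ell_j=\langle v_j\rangle$. Lemma 2.5 gives $\rho(t_j,X_0\oplus\ell_j)=c_j$, which proves the claim.

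Since $F$ is smooth and irreducible, Weil's theorem extends $\psi$ to a morphism $F\to\mathrm{Pic}^n(C)$. The classes $[D]$ above are dense, so $\psi\phi=\mathrm{id}$. As $\phi$ is surjective and $F$ is reduced, also $\phi\psi=\mathrm{id}$. ∎

### The group law

**Proof of Theorem 1.1:** We first construct the group over $k^s$. By Proposition 2.6(c), the map
$$\Phi:H\to F\sqcup F',\qquad \Phi(h)=\begin{cases}X_h&h\in\mathrm{Pic}^0(C),\\-X_h&h\in\mathrm{Pic}^1(C),\end{cases}$$
is an isomorphism over $k^s$. Adjoin to $H$ an element $\gamma$ with $2\gamma=(p)$. That is, form the commutative algebraic group
$$(H\times\mathbb Z)\big/\bigl\langle(-(p),2)\bigr\rangle=H\sqcup(\gamma+H),$$
where $\gamma$ is the class of $(0,1)$. Identify it with $G$ by sending $\gamma+h$ to $\Phi(h)$.

Property (3) holds by construction. The elements $\gamma,2\gamma,3\gamma,4\gamma$ lie in $F$, $\mathrm{Pic}^1(C)$, $F'$, $\mathrm{Pic}^0(C)$ respectively, which gives (1). The inverse of $\gamma+h$ is $\gamma+(-h-(p))$. By Proposition 2.6(b) this is the same subspace with the opposite sign, which gives (2). The two formulas in (4) are Proposition 2.6(a). The rest of (4) holds because $F\sqcup F'$ is the nontrivial coset of a subgroup of index two.

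For uniqueness, note that the classes $(c)$ generate $H(\bar k)$. So the formulas in (4) determine the action of $H$ on $F\sqcup F'$. This action determines the sums $\xi+\xi'$, and (3) determines the remaining sums. As $G$ is smooth, a group law on it is determined by its values on $\bar k$-points.

Finally, conditions (1)–(4) are invariant under $\mathrm{Aut}(\bar k/k)=\mathrm{Gal}(k^s/k)$, because $B$, $\rho$ and the group $H$ are defined over $k$. Every Galois conjugate of our group law therefore satisfies them, and by uniqueness it equals our group law. Hence the law descends to $k$. ∎

No assumption was made on the size of $k$, on its perfectness, or on the existence of rational points. Transporting the law along the hyperelliptic involution of $H$ gives the variant of (4) with $c$ and $\bar c$ interchanged, which also appears in [Wa].

**Corollary 2.7.** *Let $J=\mathrm{Pic}^0(C)$. Then $F$ is a $J$-torsor over $k$ with $2[F]=[\mathrm{Pic}^1(C)]$, and $\{X\in F:4X=0\}$ is a $J[4]$-torsor lifting it.*

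**Proof:** The variety $F$ is a component of $G$, and the sum of two of its points lies in $\mathrm{Pic}^1(C)$. The map $X\mapsto4X$ from $F$ to $J$ is a twist of multiplication by $4$, so its fibre over $0$ is a $J[4]$-torsor. ∎
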